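\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Hausdorff dimension and the Kronecker--Weyl theorem modulo two on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
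\maketitle

\begin{abstract}
We study Veech's parity problem on the torus $\T^d$, $d\ge2$, with the interval replaced by two congruent balls whose centres differ by $\lambda$. We prove that, for almost every $\lambda$, the totally irrational translation vectors for which equidistribution modulo two fails form a set of Hausdorff dimension exactly $1/(d+1+2\sqrt{d-1})$. This is $1/5$ for $d=2$. For $d=1$ the formula gives the value $1/2$ found by Masur and Cheung. We also show that the dimension is at most $1/2$ for every $\lambda\notin\Z^d$, that the lower bound holds for almost every parallelepiped, and that Veech's theorem on bounded partial quotients has an exact counterpart in every dimension. For two discs, these results sharpen a measure zero theorem of Beck, Chen and Yang.
\end{abstract}

\section{Introduction and results}

\subsection{Overview of known results}

Let $\T^d=\R^d/\Z^d$. For $x$ in $\R^d$, we write $|x|$ for its Euclidean norm and $\|x\|$ for its distance to $\Z^d$. A vector $\alpha$ is \emph{totally irrational} if $m\cdot\alpha\notin\Z$ for every nonzero $m$ in $\Z^d$. By the Kronecker--Weyl theorem, the orbits of the translation by such a vector are equidistributed in $\T^d$. The parity of the number of visits to a set $G\subset\T^d$ is recorded by the map
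\[
T_{\alpha,G}(x,i)=(x+\alpha,\ i+\one_G(x))
\]
of $\T^d\times\Z/2\Z$, whose orbits need not be equidistributed.

\begin{definition}
For a measurable set $G\subset\T^d$, let $\NE(G)$ be the set of totally irrational $\alpha$ in $\R^d$ for which there is a measurable $F:\T^d\to\Z/2\Z$ with
\begin{equation}\label{cob}
\one_G(x)\equiv F(x+\alpha)+F(x)\pmod 2\quad\text{for almost every }x.
\end{equation}
\end{definition}

Suppose that the boundary of $G$ has measure zero and that $\alpha$ is totally irrational. By a classical argument \cite{Fu,Ve}, $T_{\alpha,G}$ is uniquely ergodic, with all orbits equidistributed, when $\alpha\notin\NE(G)$, and it is not ergodic when $\alpha\in\NE(G)$. The case of an interval was studied by Veech \cite{Ve}.

\begin{theoremA}
Let $d=1$ and let $\alpha$ be irrational. If $\alpha$ has bounded partial quotients, then $\alpha\in\NE([0,\lambda))$ only when $\lambda\in\Z\alpha+\Z$. Otherwise $\alpha\in\NE([0,\lambda))$ for uncountably many $\lambda$.
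\end{theoremA}

Veech's maps are sections of linear flows on a surface made of two slit tori. The upper bound in the next statement is a special case of a theorem of Masur \cite{Ma} on translation surfaces. The lower bound is due to Cheung \cite{Ch03}.

\begin{theoremB}
For $0<\lambda<1$ we have $\dim_H\NE([0,\lambda))\le1/2$, with equality when $\lambda$ is Diophantine.
\end{theoremB}

Cheung, Hubert and Masur \cite{CHM} proved that this dimension is always $0$ or $1/2$. The value $1/2$ has since been obtained for many other surfaces; see \cite{WY,AE} for recent results.

For $d\ge2$ much less is known. The problem was taken up by Beck, Chen and Yang \cite{BCY}, who view $T_{\alpha,G}$ as a section of a linear flow on a flat manifold of dimension $d+1$.

\begin{theoremC}
Let $d=2$ and let $G$ be a finite union of polygons, of positive area. Then $\NE(G)$ has Lebesgue measure zero. It is empty if $G$ is a union of squares of a rational grid.
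\end{theoremC}

In the first assertion the polygons may be replaced by circles or other piecewise smooth curves \cite{BCY}. Beck, Chen and Yang raise the question whether ``almost every $\alpha$'' can be replaced by ``every totally irrational $\alpha$''. They point out exceptions for the strips $[0,\lambda)\times\T$, which are lifted from dimension one. For related ergodicity results over badly approximable rotations of $\T^2$, see Chevallier and Conze \cite{CCo}. In view of Theorem B, the question has the following quantitative form.

\begin{problem}\label{pb}
Let $d\ge2$ and let $G\subset\T^d$ be a set with piecewise smooth boundary which is not lifted from a circle. Is $\NE(G)$ empty? If not, what is its Hausdorff dimension?
\end{problem}

We know of no such set $G$ for which a positive value of the dimension has been determined.

\subsection{New results}

From now on $d\ge2$. An interval is bounded by two points, each a translate of the other. We consider the sets bounded by two spheres, each a translate of the other. Fix $0<R<1/2$, let $B\subset\T^d$ be the ball of centre $0$ and radius $R$, and put
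\[
G_\lambda=B\,\triangle\,(B+\lambda),\qquad s_d=\frac1{d+1+2\sqrt{d-1}}.
\]
When $\|\lambda\|>2R$, the set $G_\lambda$ is the union of two disjoint balls. We solve Problem \ref{pb} for $G_\lambda$, for almost every $\lambda$. We begin with the upper bound.

\begin{theorem}\label{thm:upper}
For almost every $\lambda$ in $\R^d$, we have $\dim_H\NE(G_\lambda)\le s_d$. For every $\lambda$ in $\R^d\setminus\Z^d$, we have $\dim_H\NE(G_\lambda)\le1/2$.
\end{theorem}

The lower bound holds for more general sets and under an explicit condition on $\lambda$. Say that a measurable set $A\subset\T^d$ has \emph{finite perimeter} if $\vol(A\,\triangle\,(A+u))=O(|u|)$. Let $\omega(\lambda)$ be the supremum of the $w$ for which $\|m\cdot\lambda\|\le|m|^{-w}$ has infinitely many solutions $m\in\Z^d$. We have $\omega(\lambda)\ge d$. Equality holds for almost every $\lambda$ and, by Schmidt's theorem \cite{Sch}, for every totally irrational $\lambda$ with algebraic coordinates.

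\begin{theorem}\label{thm:lower}
Let $A\subset\T^d$ have finite perimeter and suppose that $\omega(\lambda)$ is finite. With $u=\max\{\sqrt{d-1},\ \omega(\lambda)-d+1\}$, we have
\[
\dim_H\NE\bigl(A\,\triangle\,(A+\lambda)\bigr)\ge\frac1{d+1+u+(d-1)/u}.
\]
In particular, this dimension is at least $s_d$ when $\omega(\lambda)=d$.
\end{theorem}

The two bounds agree for almost every $\lambda$.

\begin{corollary}\label{cor:main}
For almost every $\lambda$ in $\R^d$, we have
\[
\dim_H\NE(G_\lambda)=\frac1{d+1+2\sqrt{d-1}}.
\]
\end{corollary}

Up to a null set, a parallelepiped with an edge vector $2\lambda$ is of the form $A\,\triangle\,(A+\lambda)$. Since $\omega(2\lambda)=\omega(\lambda)$, Theorem \ref{thm:lower} also applies to the sets of Theorem C.

\begin{corollary}
Let $G$ be a parallelepiped embedded in $\T^d$, with an edge vector $e$ such that $\omega(e)=d$. Then $\dim_H\NE(G)\ge s_d$.
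\end{corollary}

Our last result extends Theorem A. Its second part shows that Corollary \ref{cor:main} cannot hold for every $\lambda$.

\begin{theorem}\label{thm:veech}
\begin{enumerate}
\item Let $\alpha$ be totally irrational. If $\inf_{q\ge1}q\|q\alpha\|>0$, then $\alpha\in\NE(G_\lambda)$ only when $\lambda\in\Z\alpha+\Z^d$. Otherwise $\alpha\in\NE(G_\lambda)$ for uncountably many $\lambda$.
\item If $\lambda\notin\Z^d$ is not totally irrational, then $\NE(G_\lambda)$ is empty.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:upper} depends on the curvature of the boundary. By Theorem B, a strip $G=[0,\lambda)\times\T^{d-1}$ with Diophantine $\lambda$ has $\dim_H\NE(G)\ge d-1/2$. For parallelepipeds we prove only the lower bound.
\end{remark}

\subsection*{Sketch of the proofs}

We first show that, if $\alpha\in\NE(G_\lambda)$, then at every small scale some multiple of $\alpha$ is very close to $0$ or to $\lambda$ (Proposition \ref{prop:crit}). This replaces Masur's criterion \cite{Ma}. As in the splitting method of \cite{BCY}, we compare two nearby orbits. The difficulty is to show that, with probability bounded from below, the boundary of $G_\lambda$ separates them exactly once. This must be done with no Diophantine assumption on $\alpha$ (Lemma \ref{lem:sphere}).

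It follows that $\alpha$ is described by a chain of homogeneous and inhomogeneous approximations which alternate (Proposition \ref{prop:chain}), as for slit tori in \cite{Ch03,CHM}. We treat the tree of chains with techniques developed for singular vectors by Cheung \cite{Ch11}, Cheung and Chevallier \cite{CC}, and Bugeaud, Cheung and Chevallier \cite{BCC}. As in these papers, the sequence of approximations is accelerated before it is counted. As in \cite{BCC}, the Cantor set giving the lower bound is built in two alternating steps, the second of which places points on line segments, and the mass distribution is checked at all intermediate scales.

For the upper bound we count chains on average over $\lambda$ and attach two families of balls to them. Lemma \ref{lem:growth} shows that, however a chain grows, one of the two families is efficient infinitely often. The number $s_d$ appears there as the root of $\sqrt{s(1-s)}+\sqrt{s(d-s)}=1$ in $(0,1/2)$.

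\subsection{Questions and problems}

The average over $\lambda$ gives no explicit vector for which Corollary \ref{cor:main} holds.

\begin{problem}
Is $\dim_H\NE(G_\lambda)=s_d$ whenever $\omega(\lambda)=d$? Which values in $[0,1/2]$ does this dimension take?
\end{problem}

Different pairs of opposite faces of a parallelepiped can be matched by different multiples of $\alpha$, so our necessary condition does not apply to it.

\begin{problem}
Is $\dim_H\NE(G)=s_d$ for almost every parallelepiped $G$?
\end{problem}

\section{Definitions and results about integer points in cylinders}

Until the end of Section \ref{sec:tools}, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $d$ and $R$. The \emph{rank} of a set of vectors is the dimension of its span. For $\theta$ in $\R^d$ and $N,r>0$, put
\[
C_\theta(N,r)=\{(p,j)\in\R^d\times\R:\ |j|\le N,\ |j\theta-p|\le r\},
\]
and $Z_\theta(N,r)=C_\theta(N,r)\cap\Z^{d+1}$. For $N\ge1$ we have the trivial bound
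\begin{equation}\label{triv}
\card Z_\theta(N,r)\ll N\max\{1,r\}^d.
\end{equation}

We use three classical facts; see \cite{Cas,GL}. Let $K$ be a symmetric convex body and $\Lambda$ a lattice in a real space of dimension $n\le d+1$.
\begin{itemize}
\item (van der Corput) $\card(K\cap\Lambda)\gg\vol K/\covol\Lambda$.
\item (Blichfeldt) If $K\cap\Lambda$ has rank $n$, then $\card(K\cap\Lambda)\ll\vol K/\covol\Lambda$.
\item (Mahler) The product of the last minimum of $(K,\Lambda)$ and the first minimum of the polar body with respect to the dual lattice is $\ll1$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $0<r<1$ and $0<t\le1$.
\begin{enumerate}
\item[(i)] If $Z_\theta(N,r)$ has rank $i+1\ge2$, then $\card Z_\theta(N,r)\ll Nr^i$.
\item[(ii)] If $Z_\theta(N,tr)$ has rank at least $2$, then $\card Z_\theta(N,tr)\ll t\card Z_\theta(N,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V$ be the span of $Z_\theta(N,r)$. Since $r<1$, it is not contained in $\{j=0\}$. Give $V$ the product of $dj$ and of the Euclidean measure on the slices where $j$ is constant. The integer points of $V\cap\{j=0\}$ form a lattice of covolume at least $1$, hence so do those of $V$. The slices of $V\cap C_\theta(N,r)$ are $i$-dimensional balls of radius at most $r$. Blichfeldt's bound gives the result.

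(ii) Now let $V$ be the span of $Z_\theta(N,tr)$. A nonempty slice of $V\cap C_\theta(N,tr)$ has radius $\sqrt{t^2r^2-D^2}$ for some $D$, and the corresponding slice of $V\cap C_\theta(N,r)$ has radius $\sqrt{r^2-D^2}$. The ratio of these radii is at most $t$, hence so is the ratio of the two volumes. Apply Blichfeldt's bound to the smaller body and van der Corput's bound to the larger one.
\end{proof}

\section{Chains of approximations}

\subsection{Translates of a sphere along an orbit}

Let $\alpha$ be totally irrational and put $O_N=\{j\alpha-p:\ |j|\le N,\ p\in\Z^d\}\subset\R^d$. We denote by $\sigma$ the surface measure on the unit sphere $S^{d-1}$.

\begin{lemma}\label{lem:sphere}
Let $\kappa>0$ be small enough in terms of $d$ and $R$. Let $N\ge1$ be an integer and $0<h\le1/N$. Suppose that $\|j\alpha\|\ge h$ for $0<|j|\le2N$. Put $\tau=\kappa^4h$ and
\[
E(a)=\bigl\{\nu\in S^{d-1}:\ \bigl||R\nu+a|-R\bigr|\le2\tau\bigr\}.
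\]
Then, for every translate $X$ of $O_N$, the union of the sets $E(a)$ over all $a\in X$ with $|a|\ge h$ has measure $\ll\kappa$.
\end{lemma}

\begin{proof}
Note that $N\tau\le\kappa^4$ and $\tau\le R/2$. If $\nu\in E(a)$, then $|a|\le3R$ and, after squaring,
\begin{equation}\label{slab}
\Bigl|\nu\cdot a+\frac{|a|^2}{2R}\Bigr|\le3\tau.
\end{equation}

\textbf{Step 1. The points with $h\le|a|\le R$.}
By \eqref{slab}, $\nu\cdot a/|a|$ lies in a subinterval of $[-3/4,3/4]$ of length $6\tau/|a|$. Thus $\sigma(E(a))\ll\tau/|a|$.

Let $a_0$ be a shortest point among those considered, and write $a'=a-a_0=j\alpha-p$. If $|a|\le r$, then $(p,j)$ belongs to $Z(r):=Z_\alpha(2N,2r)$. Let $r_1>0$ be the supremum of the $r\le\kappa R$ for which $Z(r)$ has rank at most $2$. We distinguish three cases.

\emph{Case 1: $|a|\le|a_0|/\kappa$.} For $h\le r\le R$ we have $\card Z(r)\ll r/h$. This follows from Lemma \ref{lem:count}(i) if the rank is at least $2$, and from the assumption on $\|j\alpha\|$ otherwise. So there are $\ll|a_0|/(\kappa h)$ such points, and they contribute $\ll\tau/(\kappa h)=\kappa^3$.

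\emph{Case 2: $|a|\ge r_1$.} For $r_1<r\le2R$ we have $\card Z(r)\ll\kappa^{-2}Nr^2$, by Lemma \ref{lem:count}(i) if $r\le\kappa R$ and by \eqref{triv} otherwise. The points with $r/2\le|a|<r$ contribute $\ll\kappa^{-2}N\tau r$. The sum over $r=2r_1,4r_1,\dots$ is $\ll\kappa^2$.

\emph{Case 3: $|a_0|/\kappa<|a|<r_1$.} The corresponding vectors $(p,j)$ span a space $\Pi$ of dimension at most $2$. We have $|a|/2\le|a'|\le2|a|<1$, so $j\neq0$. For $\nu\in E(a)$, inequality \eqref{slab} gives $|\nu\cdot a|\le\kappa|a|$, hence
\begin{equation}\label{cone}
|\nu\cdot a'|\le4\kappa|a'|.
\end{equation}
Therefore any family of these points whose vectors $(p,j)$ are proportional contributes $\ll\kappa$ in all. This settles the case $\dim\Pi\le1$.

Suppose that $\dim\Pi=2$, and let the unit vector $(m,0)$ span $\Pi\cap\{j=0\}$. There is a vector $b$ orthogonal to $m$ such that $j\alpha-p=jb+zm$ on $\Pi$, where $(j,z)$ are linear coordinates. In these coordinates $\Pi\cap\Z^{d+1}$ has covolume at least $1$. Discard the $\nu$ with $|\nu\cdot m|\le8\kappa$, a set of measure $\ll\kappa$. If $E(a)$ contains some other $\nu$, then \eqref{cone} gives
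\[
8\kappa|z|\le4\kappa(|z|+|jb|)+|jb|,\qquad\text{so}\qquad|z|\le|jb|/\kappa.
\]
We need only consider such points $a$, and we may assume that $b\ne0$.

Let $Y(J)$ be the set of integer points of $\Pi$ with $|j|\le J$ and $|z|\le J|b|/\kappa$. Let $J_0$ be the least of $1,2,4,\dots$ for which $Y(J_0)$ has rank $2$. The points with $|j|\le J_0/2$ have proportional vectors and contribute $\ll\kappa$. For $J\ge J_0$, Blichfeldt's bound gives $\card Y(J)\ll J^2|b|/\kappa$. A point with $J/2<|j|\le J$ has $|a|\ge J|b|/4$, so these points contribute $\ll J\tau/\kappa$. The sum over the powers of two $J\le4N$ is $\ll\kappa^3$.

\textbf{Step 2. The points with $R<|a|\le3R$.}
There are $\ll N$ of them. If $d\ge3$, then \eqref{slab} gives $\sigma(E(a))\ll\tau$ and we are done.

Let $d=2$, where nearly tangent circles require more care. With $\Delta(a)=\bigl||a|-2R\bigr|$, inequality \eqref{slab} gives
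\begin{equation}\label{tang}
\sigma(E(a))\ll\tau\Delta(a)^{-1/2}.
\end{equation}
Put $\Omega(\vartheta)=\{\nu:\dist(-2R\nu,X)<\vartheta\}$. The function $\sigma(\Omega(\vartheta))$ is nondecreasing and left continuous, and it tends to $0$ with $\vartheta$. Let $\vartheta$ be the largest number in $(0,1]$ with $\sigma(\Omega(\vartheta))\le\kappa$. We claim that
\begin{equation}\label{disc}
\text{every disc of radius $\vartheta$ contains }\ll\kappa^{-3}N\vartheta^2\text{ points of }X.
\end{equation}

This is clear if $\vartheta=1$. Otherwise $\Omega=\Omega(2\vartheta)$ has measure greater than $\kappa$. The map $(\nu,\nu')\mapsto\nu-\nu'$ is at most two-to-one off the diagonal. Its Jacobian is the sine of the angle between $\nu$ and $\nu'$, which is $\gg\kappa$ in absolute value on at least half of $\Omega\times\Omega$. So the bounded set $W=2R(\Omega-\Omega)$ has area $\gg\kappa^3$. Every point of $W$ is within $4\vartheta$ of $O_{2N}$. If some disc of radius $\vartheta$ contains $M$ points of $X$, then $O_{2N}$ has at least $M$ points within $2\vartheta$ of the origin. Hence every point of $W$ is within $6\vartheta$ of at least $M$ points of $O_{4N}$. Only $\ll N$ points of $O_{4N}$ are involved, and integration over $W$ gives $M\kappa^3\ll N\vartheta^2$. This proves \eqref{disc}.

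Applied to a disc centred at a point of $X$, \eqref{disc} gives $\vartheta^2\gg\kappa^3/N\ge\tau/\kappa$. Thus $12R\tau\le\vartheta^2/2$ when $\kappa$ is small. If $\nu\in E(a)\setminus\Omega(\vartheta)$, then \eqref{slab} gives
\[
\vartheta^2\le|a+2R\nu|^2\le4R^2-|a|^2+12R\tau,
\]
and so $\Delta(a)\ge\vartheta^2/4$. For $\Delta\le1$, the annulus $\{\Delta(a)\le\Delta\}$ is covered by $\ll(\Delta+\vartheta)/\vartheta^2$ discs of radius $\vartheta$. By \eqref{tang} and \eqref{disc}, the points of this step contribute
\[
\ll\kappa+\kappa^{-3}N\tau\sum_\Delta(\Delta+\vartheta)\Delta^{-1/2}\ll\kappa,
\]
where $\Delta$ runs over the powers of two in $[\vartheta^2/4,1]$.
\end{proof}

\subsection{A criterion for ergodicity}

\begin{proposition}\label{prop:crit}
Let $\alpha\in\NE(G_\lambda)$ and $0<\delta<1$. For every small enough $t>0$, there is an integer $j$ with $|j|\le\delta/t$ such that either $j\ne0$ and $\|j\alpha\|\le\delta t$, or $\|j\alpha-\lambda\|\le\delta t$.
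\end{proposition}

\begin{proof}
Suppose that this fails for arbitrarily small $t$. For such a $t$, put $h=\delta t$ and $N=\lfloor\delta/(2t)\rfloor$, so that $\delta^2/4\le Nh\le1$. Let $\kappa$ be small and let $u$ be a vector of length $\tau=\kappa^4h$. The set $S=B\,\triangle\,(B-u)$ has volume $\gg\tau$. It lies in the shell $\{y:||y|-R|\le\tau\}$, which embeds in $\T^d$.

Let $S^*$ be the set of $y\in S$ such that $y+j\alpha\notin S$ for $0<|j|<N$, and $y+j\alpha-\lambda\notin S$ for $|j|<N$. If $y\in S\setminus S^*$, then $y/|y|\in E(a)$ for some $a$ in $O_N$ or in $O_N-\lambda$, and $|a|\ge h$ by the choice of $t$. Lemma \ref{lem:sphere} gives $\vol(S\setminus S^*)\ll\kappa\tau$. We fix $\kappa$, independently of $t$, so that $\vol S^*\gg\tau$.

The sets $S^*-i\alpha$, $0\le i<N$, are disjoint. On each of them the sum
\[
\sum_{j=0}^{N-1}\bigl(\one_S(x+j\alpha)+\one_S(x+j\alpha-\lambda)\bigr)
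\]
is equal to $1$. Let $F$ satisfy \eqref{cob} for $G_\lambda$ and put $H(x)=F(x+u)+F(x)$. Since
\[
\one_S(x)+\one_S(x-\lambda)\equiv\one_{G_\lambda}(x)+\one_{G_\lambda}(x+u)\pmod2,
\]
the sum is congruent to $H(x+N\alpha)+H(x)$ almost everywhere. Hence
\[
2\vol\{H\ne0\}\ge N\vol S^*\gg\kappa^4\delta^2.
\]
Translations are continuous in $L^1$, so the left side tends to $0$ with $t$. This is a contradiction.
\end{proof}

\subsection{The accelerated sequence}

We use two kinds of vectors in $\Z^d\times\Z$. A vector $v=(P,q)$ with $q>0$ represents the point $\widehat v=P/q$. A vector $w=(p,k)$ with $k\ne0$ represents the point $\widehat w=(p+\lambda)/k$.

\begin{definition}
An \emph{$\eps$-chain} for $(\alpha,\lambda)$ is a sequence of integer vectors $w_n=(p_n,k_n)$ and $v_n=(P_n,q_n)$, $n\ge0$, with $v_n$ primitive, such that for all $n$:
\begin{enumerate}
\item[(i)] $w_{n+1}-w_n\in\Z v_n$;
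\item[(ii)] $2|k_n|<q_n<2|k_{n+1}|$;
\item[(iii)] $q_n|k_n\alpha-p_n-\lambda|\le\eps$ and $|k_{n+1}|\,|q_n\alpha-P_n|\le\eps$.
\end{enumerate}
\end{definition}

In an $\eps$-chain, both $q_n$ and $|k_n|$ increase. From (iii) and the triangle inequality we get
\begin{equation}\label{step}
|\widehat v_{n+1}-\widehat v_n|\le\frac{2\eps}{q_n|k_{n+1}|}
\end{equation}
and, using also (i),
\begin{equation}\label{wedge}
|q_n(p_{n+1}+\lambda)-k_{n+1}P_n|=|q_n(p_n+\lambda)-k_nP_n|\le2\eps.
\end{equation}

\begin{proposition}\label{prop:chain}
Let $0<\eps\le1/8$. If $\alpha\in\NE(G_\lambda)$ and $\lambda\notin\Z\alpha+\Z^d$, then there is an $\eps$-chain for $(\alpha,\lambda)$.
\end{proposition}

\begin{proof}
Write $\eps=2\delta^2$ with $0<\delta\le1/4$. For primitive $v=(P,q)$ with $q>0$ and for any integer vector $w=(p,k)$, put
\begin{align*}
I(v)&=\{t>0:\ q\le2\delta/t,\ |q\alpha-P|\le2\delta t\},\\
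J(w)&=\{t>0:\ |k|\le\delta/t,\ |k\alpha-p-\lambda|\le\delta t\}.
\end{align*}
These are closed intervals, possibly empty, and each stays away from $0$. They form a locally finite family in $(0,1]$. By Proposition \ref{prop:crit}, they cover an interval $(0,t_0]$ with $t_0\le1$.

If $I(v)$ meets $I(v')$, then $|q'P-qP'|\le8\delta^2<1$, so $v=v'$. If $t\le1$ lies in $J(w)\cap J(w')$ with $w\ne w'$, then $k\neq k'$ and $t\in I(v)$ for the primitive $v$ proportional to $w-w'$. By connectedness, any subinterval of $(0,t_0]$ which meets no $I(v)$ is contained in a single $J(w)$. In particular, the intervals $I(v)$ accumulate at $0$.

List the nonempty $I(v)$ contained in $(0,t_0]$ from right to left, as $I(v_{-1})$, $I(v_0)$, $I(v_1),\dots$ For $n\ge0$, let $J(w_n)$ contain the gap between $I(v_n)$ and $I(v_{n-1})$. It then contains the endpoints of the gap.

If $J(w)$ meets $I(v)$, then $|q(p+\lambda)-kP|\le4\delta^2$. This applies to $v_n$ with both $w_n$ and $w_{n+1}$. So the integer vector $q_n(p_{n+1}-p_n)-(k_{n+1}-k_n)P_n$ has norm at most $8\delta^2<1$, and it vanishes. This proves (i). Next, $2\delta/q_n\in J(w_n)$ and $|q_n\alpha-P_n|/(2\delta)\in J(w_{n+1})$, which gives (iii). As $J(w_n)$ also contains numbers greater than $2\delta/q_n$, we have $2|k_n|<q_n$.

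Finally, delete the pairs $(w_n,v_n)$ for which $w_{n+1}=w_n$. Infinitely many pairs remain, because each $J(w)$ stays away from $0$. The properties already proved are preserved, and now $|k_{n+1}|\ge q_n-|k_n|>q_n/2$.
\end{proof}

\section{Upper bound for the Hausdorff dimension}

Fix $0<\eps\le1/8$.

\begin{definition}
A \emph{path} of length $n$ is a sequence $\gamma=(w_0,v_0,\dots,w_n,v_n)$ of integer vectors, with the $v_j$ primitive, which satisfies (i), (ii) and \eqref{step} as far as they make sense. Its \emph{root} is $(w_0,v_0)$. Its \emph{type} is the sequence $y_0\le x_1\le y_1\le\dots\le x_n\le y_n$, where
\[
x_j=\lfloor\log_2(2|k_j|)\rfloor,\qquad y_j=\lfloor\log_2q_j\rfloor.
\]
To a type we attach the numbers $E_0=0$ and
\[
E_{j+1}=E_j+\max\{0,\ y_{j+1}-y_j-(d-1)x_{j+1}\}.
\]
\end{definition}

This definition involves neither $\alpha$ nor $\lambda$. By \eqref{wedge}, if $\gamma$ begins an $\eps$-chain for $(\alpha,\lambda)$, then $\lambda$ belongs to the closed ball $D(\gamma)$ of centre $k_n\widehat v_n-p_n$ and radius $2\eps/q_n$.

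\begin{lemma}\label{lem:paths}
There is a constant $C$, depending only on $d$, such that
\[
\sum_\gamma\vol D(\gamma)\ll(C\eps)^n2^{E_n},
\]
where $\gamma$ runs over the paths of length $n$ with a given root and a given type.
\end{lemma}

\begin{proof}
We count the extensions of a path of length $j$. Write $y,x,y'$ for $y_j,x_{j+1},y_{j+1}$, and put $z=y'-x-y$. By (i) there are $\ll2^{x-y}$ choices for $w_{j+1}$. By \eqref{step}, the vector $v_{j+1}$ belongs to $Z_{\widehat v_j}(2^{y'+1},8\eps2^z)$. This set also contains $v_j$, so its rank is at least $2$ whenever an extension exists. By Lemma \ref{lem:count}(i) and \eqref{triv}, there are $\ll\eps2^{y'}\max\{2^z,2^{dz}\}$ choices for $v_{j+1}$. Now
\begin{align*}
x-y+y'+z&=2(y'-y)\le d(y'-y),\\
x-y+y'+dz&=d(y'-y)+\bigl(y'-y-(d-1)x\bigr).
\end{align*}
So there are at most $C\eps\,2^{d(y'-y)+E_{j+1}-E_j}$ extensions, and at most $(C\eps)^n2^{dy_n+E_n}$ paths. Each of them has $\vol D(\gamma)\ll2^{-dy_n}$.
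\end{proof}

\begin{lemma}\label{lem:growth}
Let $s_d<s<1/2$ and let $0\le y_0\le x_1\le y_1\le\cdots$ tend to infinity. For infinitely many $n$, at least one of the following inequalities holds:
\begin{align}
E_n&\le s(y_n+x_{n+1}),\label{cut1}\\
E_n+x_{n+1}-y_n&\le s(x_{n+1}+y_{n+1}).\label{cut2}
\end{align}
\end{lemma}

\begin{proof}
The function $\Phi(s)=\sqrt{s(1-s)}+\sqrt{s(d-s)}$ increases on $[0,1/2]$. Since
\[
1/s_d-1=(1+\sqrt{d-1})^2\quad\text{and}\quad d/s_d-1=(d+\sqrt{d-1})^2,
\]
we have $\Phi(s_d)=1$. Thus $\Phi(s)>1$.

Suppose that both inequalities fail for all large $n$. Then $E_n$ tends to infinity. Put $f_n=1-E_n/y_n$, which lies in $[0,1]$. If $E_{n+1}=E_n$, then $f_{n+1}\ge f_n$.

Now let $n$ be large with $E_{n+1}>E_n$, and write $y,x,y'$ for $y_n,x_{n+1},y_{n+1}$. Then $f_{n+1}y'=f_ny+(d-1)x$. Put
\[
a=1-s-f_n,\qquad b=1-s-f_ny/x.
\]
The failure of \eqref{cut1} and \eqref{cut2} means that $a>sx/y$ and $b>sy'/x$. In particular $a>0$ and $0<b<1$. It follows that
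\begin{align*}
a(1-s-b)&=af_ny/x\ge sf_n=s(1-s-a),\\
bf_{n+1}&\ge sf_{n+1}y'/x=s(d-s-b).
\end{align*}
In other words, $a(1-b)\ge s(1-s)$ and $(f_{n+1}+s)b\ge s(d-s)$. By the Cauchy--Schwarz inequality,
\[
\Phi(s)^2\le\Bigl(\sqrt{a(1-b)}+\sqrt{(f_{n+1}+s)b}\Bigr)^2\le a+f_{n+1}+s=1+f_{n+1}-f_n.
\]
So the bounded sequence $(f_n)$ is eventually nondecreasing, and infinitely often it increases by at least $\Phi(s)^2-1$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $\lambda\notin\Z^d$, only countably many $\alpha$ satisfy $\lambda\in\Z\alpha+\Z^d$. There are also only countably many roots. By Proposition \ref{prop:chain}, it is enough to choose $\eps$, to fix a root, and to bound the dimension of the set $\mathcal A(\lambda)$ of those $\alpha$ which have an $\eps$-chain with this root.

Let $\eta>0$. We use the identity
\begin{equation}\label{geom}
\sum_{0\le z_1\le\dots\le z_l}2^{-\eta z_l}=(1-2^{-\eta})^{-l},
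\end{equation}
where the $z_i$ are integers. We also use the Hausdorff--Cantelli lemma: if the $t$-th powers of the radii of a countable family of balls have a finite sum, then the points which lie in infinitely many of the balls form a set of dimension at most $t$.

\textbf{Almost every $\lambda$.} Let $s_d<s<1/2$. To each path $\gamma$ of length $n$ with the given root and with $\lambda\in D(\gamma)$, we attach two families of closed balls.
\begin{enumerate}
\item For each integer $x_{n+1}\ge y_n$ satisfying \eqref{cut1}, we take the ball of centre $\widehat v_n$ and radius $2^{-y_n-x_{n+1}}$.
\item For all integers $y_{n+1}\ge x_{n+1}\ge y_n$ satisfying \eqref{cut2}, and each $w=(p,k)$ in $w_n+\Z v_n$ with $2^{x_{n+1}-1}\le|k|<2^{x_{n+1}}$, we take the ball of centre $\widehat w$ and radius $2^{-x_{n+1}-y_{n+1}}$. There are $\ll2^{x_{n+1}-y_n}$ such $w$.
\end{enumerate}
By (iii) and Lemma \ref{lem:growth}, every $\alpha$ in $\mathcal A(\lambda)$ lies in infinitely many of these balls.

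Let $\Sigma(\lambda)$ be the sum of their radii raised to the power $s+\eta$. Fix $n$ and the integers $x_j,y_j$. By Lemma \ref{lem:paths} and \eqref{cut1}, the first family contributes $\ll(C\eps)^n2^{-\eta x_{n+1}}$ to the integral of $\Sigma$ over $\R^d$. By Lemma \ref{lem:paths} and \eqref{cut2}, the second contributes $\ll(C\eps)^n2^{-\eta y_{n+1}}$. Hence, by \eqref{geom},
\[
\int_{\R^d}\Sigma(\lambda)\,d\lambda\ll\sum_{n\ge0}(C\eps)^n(1-2^{-\eta})^{-2n-2}.
\]
This is finite when $\eps$ is small in terms of $d$ and $\eta$. So $\dim_H\mathcal A(\lambda)\le s+\eta$ for almost every $\lambda$. Let $s$ tend to $s_d$ and $\eta$ tend to $0$ along a sequence.

\textbf{Every $\lambda\notin\Z^d$.} We count the paths which begin an $\eps$-chain for $(\alpha,\lambda)$ for some $\alpha$. Once $w_{j+1}$ is chosen, \eqref{wedge} shows that $v_j$ and $v_{j+1}$ both belong to
\[
Z_{\widehat w_{j+1}}\bigl(2^{y_{j+1}+1},\ 2\eps/|k_{j+1}|\bigr).
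\]
By Lemma \ref{lem:count}(i), there are $\ll\eps2^{y_{j+1}-x_{j+1}}$ choices for $v_{j+1}$. There are $\ll2^{x_{j+1}-y_j}$ choices for $w_{j+1}$. So at most $(C'\eps)^n2^{y_n}$ of these paths have a given type, where $C'$ depends only on $d$. To each we attach the closed ball of centre $\widehat v_n$ and radius $2^{-2y_n}$, which contains $\alpha$ by (ii) and (iii). By \eqref{geom}, the radii raised to the power $(1+\eta)/2$ have a finite sum when $\eps$ is small. Thus $\dim_H\mathcal A(\lambda)\le(1+\eta)/2$, and $\eta$ is arbitrary.
\end{proof}

\section{Lower bound for the Hausdorff dimension: tools}\label{sec:tools}

\subsection{A sufficient condition for nonergodicity}

The next lemma is Veech's construction \cite{Ve} carried out on $\T^d$; see also the summable cross products condition in \cite{Ch03}.

\begin{lemma}\label{lem:suff}
Let $A\subset\T^d$ have finite perimeter and let $\alpha$ be totally irrational. Let $k_n,M_n,q_n$ be nonnegative integers such that
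\[
k_{n+1}=k_n+2M_nq_n,\qquad\|k_n\alpha-\lambda\|\to0,\qquad\sum_nM_nq_n\|q_n\alpha\|<\infty.
\]
Then $\alpha\in\NE(A\,\triangle\,(A+\lambda))$.
\end{lemma}

\begin{proof}
Work modulo $2$ and put $F_n(x)=\sum_{j=1}^{k_n}\one_A(x-j\alpha)$. Then
\[
F_n(x+\alpha)+F_n(x)=\one_A(x)+\one_A(x-k_n\alpha).
\]
The function $F_{n+1}+F_n$ is a sum of $M_nq_n$ translates of $\one_A(x)+\one_A(x-q_n\alpha)$. It therefore vanishes outside a set of volume $O(M_nq_n\|q_n\alpha\|)$. So $F_n$ converges almost everywhere. Since $\one_A(x-k_n\alpha)$ tends to $\one_{A+\lambda}(x)$ in measure, the limit satisfies \eqref{cob}.
\end{proof}

\subsection{Number of distinct rational approximations}

\begin{lemma}\label{lem:many}
There is a constant $L$, depending only on $d$, with the following property. Let $0<r<1$ and $Q\ge1$. Suppose that no nonzero $(m,l)$ in $\Z^d\times\Z$ satisfies $r|m|\le L$ and $Q|m\cdot\theta+l|\le L$. Then $Z_\theta(Q,r)$ has rank $d+1$, and it contains $\gg Qr^d$ pairwise nonproportional vectors $(P,q)$ with
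\begin{equation}\label{region}
Q/2\le q\le Q,\qquad r/2\le|q\theta-P|\le r.
\end{equation}
\end{lemma}

\begin{proof}
Put $K=C_\theta(Q,r)$ and $V=Qr^d\asymp\vol K$. The polar body of $K$ is defined by $r|m|+Q|m\cdot\theta+l|\le1$. By Mahler's theorem, $\beta K$ contains $d+1$ independent integer vectors for some $\beta\ll1/L$. We take $L$ large, so that $\beta$ is small. Then $Z_\theta(Q,r)$ has rank $d+1$, and $2K$ contains $\ll V$ integer points.

The region \eqref{region} contains a translate of $K/4$. Tiling the space by the parallelepiped spanned by our $d+1$ vectors, we see that the region contains at least $c_1V$ integer points, where $c_1>0$ depends only on $d$.

Let $\mathcal L$ be the line spanned by a nonzero integer vector which is shortest for the norm with unit ball $K$. Take an integer vector $b$ in $\beta K\setminus\mathcal L$. The translates of $\mathcal L\cap K$ by $ib$, $0\le i\le1/\beta$, are disjoint and lie in $2K$. So $\mathcal L\cap K$ contains $\ll\beta V$ integer points.

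If an integer point of $K\setminus\mathcal L$ has coordinates with greatest common divisor $e$, then the integer points of $e^{-1}K$ have rank at least $2$. Applying the bounds of Blichfeldt and van der Corput in their span, we find that there are $\ll e^{-2}V$ of them. Hence $K\setminus\mathcal L$ contains $\ll V/e_0$ integer points with $e>e_0$.

For $L$ and $e_0$ large in terms of $d$, at least $c_1V/2$ integer points of the region \eqref{region} therefore have $e\le e_0$. A line through the origin contains at most $e_0$ of them.
\end{proof}

\section{Lower bound for the Hausdorff dimension: proofs}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\omega=\omega(\lambda)$. By continuity, it is enough to prove the stated bound for every $u>\omega-d+1$. Put
\[
\rho=d+u,\qquad g=d+u(\rho+1),\qquad s_0=\frac u{g-1}=\frac1{d+1+u+(d-1)/u}.
\]
Then $g>\rho>\omega+1\ge3$, and
\begin{equation}\label{ident}
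\frac{g-d}{g-1}=s_0(1+\rho),\qquad\frac{g-d}{g-1}+\rho-d=s_0(\rho+g).
\end{equation}
Fix $0<s<s_0$. Let $\eps>0$ be small, so that in particular $\rho>1+\eps+(1+2\eps)(\omega+\eps)$. Let $K_0$ be a large integer, and put
\[
K_{n+1}=K_n^g,\qquad Q_n=K_n^\rho,\qquad r_n=K_n^{-1-\eps},
\]
\[
\ell_n=3K_n^{-1-\rho-\eps},\qquad\ell_n'=5K_n^{-\rho-g-\eps}.
\]
Implied constants may now depend on $\lambda$ and on these parameters, but not on $n$.

\textbf{Step 1. The tree.} A vertex of level $n$ is an integer vector $w=(p,k)$ with $K_n\le k\le2K_n$. We start from the single vertex $(0,K_0)$ of level $0$.

Let $w$ have level $n$. We check the hypothesis of Lemma \ref{lem:many} for $\theta=\widehat w$, $Q=Q_n$ and $r=r_n$. A nonzero vector $(m,l)$ violating it would satisfy $0<|m|\le K_n^{1+2\eps}$ and
\[
\|m\cdot\lambda\|\le k|m\cdot\widehat w+l|\le K_n^{1+\eps-\rho}.
\]
But $\|m\cdot\lambda\|\ge c(\lambda,\eps)|m|^{-\omega-\eps}$ with $c(\lambda,\eps)>0$. By the choice of $\eps$, this is impossible when $K_0$ is large.

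We can therefore select $a_n$ vectors $v=(P,q)$ satisfying \eqref{region}, with distinct points $\widehat v$, where $a_n\asymp Q_nr_n^d$ does not depend on $w$. For each of them we select $b_n=\lfloor K_{n+1}/(2Q_n)\rfloor$ vectors
\[
w'=(p',k')=w+2Mv,\qquad M\ge1,\quad K_{n+1}\le k'\le2K_{n+1}.
\]
These $a_nb_n$ vectors are the children of $w$.

\textbf{Step 2. Nestedness and separation.} With $\xi=q\widehat w-P$, we have
\[
\widehat v=\widehat w-\frac\xi q,\qquad\widehat{w'}=\widehat v+\frac{k\xi}{qk'}.
\]
Hence $|\widehat v-\widehat w|\le\frac23\ell_n$ and $|\widehat{w'}-\widehat v|\le\frac45\ell_n'$. For $K_0$ large, the closed balls below are nested:
\[
B(\widehat{w'},\ell_{n+1})\subset B(\widehat v,\ell_n')\subset B(\widehat w,\ell_n).
\]
Two distinct points $\widehat v$ are at distance at least $Q_n^{-2}>2\ell_n'$. For a given $v$, the points $\widehat{w'}$ lie on a line, and their mutual distances are at least
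\[
\frac{2k|\xi|}{(2K_{n+1})^2}\ge\frac14K_n^{-2g-\eps}\asymp\frac{\ell_n'}{b_n}.
\]
These distances exceed $2\ell_{n+1}$. So the balls of radius $\ell_n$ are pairwise disjoint, and so are those of radius $\ell_n'$. Let $\mathcal C$ be the Cantor set which they define.

\textbf{Step 3. The points of $\mathcal C$ are exceptional.} Let $\alpha\in\mathcal C$ correspond to the branch $w_{n+1}=w_n+2M_nv_n$. Then
\[
\|k_n\alpha-\lambda\|\le2K_n\ell_n\to0,\qquad M_nq_n\|q_n\alpha\|\le K_{n+1}Q_n\ell_n'=5K_n^{-\eps}.
\]
If $m\cdot\alpha\in\Z$ for some nonzero $m\in\Z^d$, then the first relation gives $m\cdot\lambda\in\Z$. This contradicts $\omega<\infty$. So $\alpha$ is totally irrational, and Lemma \ref{lem:suff} gives $\alpha\in\NE(A\,\triangle\,(A+\lambda))$.

\textbf{Step 4. Mass distribution.} Let $\mu$ be the probability measure on $\mathcal C$ which gives the mass $\mu_n=\prod_{j<n}(a_jb_j)^{-1}$ to each ball of radius $\ell_n$ of the construction. Each ball of radius $\ell_n'$ then has mass $\mu_n/a_n$. Since $a_jb_j\asymp K_j^{g-d-d\eps}$, we have
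\[
\mu_n=K_n^{-(g-d-d\eps)/(g-1)+o(1)},\qquad a_n\asymp K_n^{\rho-d-d\eps}.
\]
By \eqref{ident}, if $\eps$ is small enough in terms of $s$, then
\begin{equation}\label{mass}
\mu_n\ll\ell_n^s,\qquad\mu_n/a_n\ll(\ell_n')^s.
\end{equation}
Let $U$ be a ball of centre $\theta$ and radius $t$, with $\ell_{n+1}\le t<\ell_n$.

\emph{Case 1: $t\ge\ell_n'$.} The ball $U$ meets $\ll1$ of the disjoint balls $B(\widehat w,\ell_n)$. Fix one of them, so that $|\theta-\widehat w|\le2\ell_n$. If $v$ is selected for $w$ and $B(\widehat v,\ell_n')$ meets $U$, then $v\in Z_\theta(Q_n,2Q_nt)$. If there are at least two such $v$, then Lemma \ref{lem:count} bounds their number by a constant times
\[
\frac t{\ell_n}\card Z_\theta(Q_n,6r_n)\le\frac t{\ell_n}\card Z_{\widehat w}(Q_n,12r_n)\ll\frac t{\ell_n}\,a_n.
\]
Here we used that $2Q_n\ell_n=6r_n$ and that the last set has rank $d+1$. By \eqref{mass}, and since $s<1$,
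\[
\mu(U)\ll\frac{\mu_n}{a_n}+\mu_n\frac t{\ell_n}\ll t^s.
\]

\emph{Case 2: $t<\ell_n'$.} Now $U$ meets $\ll1$ balls of radius $\ell_n'$. By Step 2, it meets $\ll1+b_nt/\ell_n'$ balls of radius $\ell_{n+1}$ in each of them. By \eqref{mass},
\[
\mu(U)\ll\mu_{n+1}+\frac{\mu_n}{a_n}\,\frac t{\ell_n'}\ll t^s.
\]

The mass distribution principle gives $\dim_H\mathcal C\ge s$. Since $s<s_0$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:veech}]
1. Suppose that $\alpha\in\NE(G_\lambda)$ and $\lambda\notin\Z\alpha+\Z^d$. By Proposition \ref{prop:chain} there is an $\eps$-chain for every small $\eps$. By (ii) and (iii) it satisfies $q_n\|q_n\alpha\|\le2\eps$. Hence $\inf q\|q\alpha\|=0$.

Conversely, suppose that this infimum is $0$. Choose integer vectors $(P_n,q_n)$, with $q_n\ge1$, such that $\xi_n=q_n\alpha-P_n$ satisfies $\sum q_n|\xi_n|<\infty$ and $|\xi_{n+1}|\le|\xi_n|/3$. The vectors $\lambda=2\sum M_n\xi_n$, with $M_n\in\{0,1\}$, are pairwise distinct. Lemma \ref{lem:suff} applies to each of them, with $k_0=0$.

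2. Let $m\in\Z^d$ be nonzero with $m\cdot\lambda\in\Z$, and suppose that $\alpha\in\NE(G_\lambda)$. As $\alpha$ is totally irrational and $\lambda\notin\Z^d$, we have $\lambda\notin\Z\alpha+\Z^d$. Take an $\eps$-chain with $2\eps|m|<1$. The scalar products of $m$ with the two vectors in \eqref{wedge} are integers of absolute value less than $1$, so they vanish. Thus
\[
m\cdot\widehat v_n=m\cdot\widehat w_{n+1}=m\cdot\widehat v_{n+1}\quad\text{for all }n.
\]
Since $\widehat v_n$ tends to $\alpha$, the number $m\cdot\alpha$ is rational. This is a contradiction.
\end{proof}

\end{document}
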